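\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\begin{document}
\title{Smooth integers in sumsets of dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $A,B\subseteq[1,N]$ be sets of integers of density $\delta$. We show
that $A+B$ contains an integer whose prime factors are bounded in terms
of $\delta$ alone. For large $N$ the best possible bound is
$(1+o(1))/\delta$ as $\delta\to0$.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $A,B\subseteq[1,N]\cap\N$ be sets of positive density. Write $P(n)$
for the greatest prime factor of $n$, and call $n$ $y$-smooth if
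$P(n)\le y$. How small can $P(a+b)$ be made with $a\in A$, $b\in B$? The
problem goes back to Balog and S\'ark\"ozy \cite{BS}, who found a sum
with $P(a+b)\le\exp(c\sqrt{\log N\log\log N})$. De la Bret\`eche
\cite{Bre} gave an asymptotic formula for the number of smooth sums; see
also Croot \cite{Cro}. The exponential sum estimates of Drappeau
\cite{Dra} and Harper \cite{Har} made the circle method available for
$(\log N)^C$-smooth numbers. All of this work needs a smoothness bound
which grows with $N$. The obvious obstruction, that $A$ and $B$ may
consist of the multiples of a prime, does not depend on $N$. Here we
show that the bound need not grow at all, and that this obstruction is
asymptotically the worst one.

\begin{Theo}
There is an absolute constant $C$ with the following properties. Let
$0<\delta\le1$, and let $A,B\subseteq[1,N]\cap\N$ satisfy
$|A||B|\ge\delta^2N^2$.
\begin{enumerate}
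\item[(i)] If $N\ge\exp(C\log^2(2/\delta))$, there are $a\in A$,
$b\in B$ with
\[
P(a+b)\le C\delta^{-1}\log^2(2/\delta).
\]
\item[(ii)] If $N\ge N_0(\delta)$, there are $a\in A$, $b\in B$ with
\[
P(a+b)\le\Big(1+\frac{C}{\sqrt{\log(2/\delta)}}\Big)\frac1\delta .
\]
\end{enumerate}
\end{Theo}

The multiples of the largest prime below $1/\delta$ show that the main
term in (ii) is best possible. We make no such claim for the error term.
For infinite sets we obtain the following.

\begin{Cor}
Let $\alpha(y)$ be the supremum of the upper densities of all sets
$A\subseteq\N$ for which $A+A$ contains only finitely many $y$-smooth
integers. Then $\alpha(y)\sim1/y$ as $y\to\infty$. In particular, if $A$
has positive upper density, then $P$ is bounded on an infinite subset of
$A+A$.
\end{Cor}

For fixed $y$ there are only $(\log N)^{O_y(1)}$ smooth numbers up to
$2N$. To work with so few, we have to show that fractions with very
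smooth denominators do not cluster. A packing argument does this on each
of about $\log\log N$ scales, and we use Diophantine approximation to
sum over the scales. Exceptional scales were counted by means of the
quantitative Subspace Theorem by Bugeaud and Evertse \cite{BE}. We need
a count which is polynomial in the dimension, while the general theorem
of Evertse and Ferretti \cite{EF} is exponential. We therefore give a
direct proof. It follows Schmidt's method \cite{Sch}, with an auxiliary
polynomial of Faltings--W\"ustholz type \cite{FW} as in \cite{EF}, but
uses no exterior powers. Part (i) then follows from the large sieve,
which G.~N.~S\'ark\"ozy \cite{Sar} applied to a related problem on
smooth summands. For (ii) we also need a theorem of Pollack \cite{Pol}
on prime nonresidues.

For a set $S$ of primes, $\gen S$ denotes the set of positive integers
with all prime factors in $S$. If $\gamma=a/q$ in lowest terms, $q>0$,
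we put $q(\gamma)=q$ and $\hgt(\gamma)=\log\max(|a|,q)$. We write
$e(x)=e^{2\pi ix}$ and $x_+=\max(x,0)$. Implied constants are absolute
unless indicated otherwise.

\section{Fractions with smooth denominators}

Let $S$ be a set of at most $s$ primes, let $0<\epsilon\le1$, and put
\[
K=\lceil8s/\epsilon\rceil,\qquad n=K^2,\qquad m=n^9,\qquad\omega=n^{23}.
\]
Then
\begin{equation}\label{eq:K}
(1+\epsilon)(t-s)\ge(1+3\epsilon/4)t\qquad(t\ge K).
\end{equation}
Call $H\ge e$ \emph{exceptional} if some interval of length $H$ contains
distinct integers $x_0,\dots,x_n$ such that each $x_i$ has a divisor
$d_i\in\gen S$ with $d_i\ge H^{1+\epsilon}$. Our first aim is to show
that such $H$ are rare.

Let $H$ be exceptional with $\log H\ge\omega^{2m}$. With the convention
$z_0=0$ define the lattice
\[
\Lambda=\{z\in\Z^n: z_i\equiv z_j\bmod(d_i,d_j)\text{ for }0\le i,j\le n\}.
\]
It contains $x=(x_i-x_0)_{1\le i\le n}$. For $p\in S$ choose an index
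$i(p)$ which maximizes $\ord_pd_i$. We call the $n$ forms
$z_i-z_{i(p)}$, $i\ne i(p)$, the \emph{$p$-coordinates}. They are
unimodular, and $\Lambda$ is given by the conditions
$p^{\ord_pd_i}\mid z_i-z_{i(p)}$. Taking $z=x$ shows that
$p^{\ord_pd_i}\le H$ for $i\ne i(p)$. By \eqref{eq:K},
\[
\det\Lambda=\prod_{p\in S}\prod_{i\ne i(p)}p^{\ord_pd_i}
\ge H^{(1+\epsilon)(n+1-s)}\ge H^{(1+3\epsilon/4)n}.
\]
Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of
$\Lambda$ in the maximum norm, attained by the independent columns
$g_1,\dots,g_n$ of a matrix $G$. We have $1\le\lambda_i\le H^s$ and
$\lambda_1\le H$. Minkowski's theorem gives
$\det\Lambda/n!\le\prod\lambda_i\le\det\Lambda$, so that
$\lambda_n>H^{1+\epsilon/2}$. If we cut $(H,H^{1+\epsilon/2}]$ into $n$
pieces of equal logarithmic length, one piece contains no minimum. As
$\epsilon/(2n)\ge10/n^2$, there is some $k$, $1\le k<n$, with
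\begin{equation}\label{eq:gap}
\lambda_k\le H^{1+\epsilon/2},\qquad\lambda_{k+1}>H,\qquad
\lambda_{k+1}/\lambda_k\ge H^{10/n^2}.
\end{equation}
In particular, $x$ lies in the span of $g_1,\dots,g_k$.

\begin{Lem}\label{Lem:height}
There is a matrix $Y\in\mathrm{GL}_n(\Z)$ such that the rows of $Y^{-1}$
have $\ell^1$-norm at most $n+1$, and $YG=\mathsf{LU}$, where $\mathsf U$
is upper triangular, $\mathsf L$ is lower triangular with unit diagonal,
and the entry $a=\mathsf L_{k+1,k}$ satisfies $\hgt(a)\ge n^{-4}\log H$.
\end{Lem}
\begin{proof}
Renumber $x_1,\dots,x_n$ so that the leading principal minors of $G$ are
nonzero. Let $v_i\in\Z^k$ consist of the first $k$ entries of the $i$-th
row of $G$, and put $v_0=0$. Then $v_i\equiv v_j\bmod(d_i,d_j)$. The
points $v_0,\dots,v_n$ are distinct, since $x$ lies in the span of
$g_1,\dots,g_k$. For $j>k$ write $v_j=\sum_{i=1}^ka_{ji}v_i$, and let
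$\log M$ be the largest height of an $a_{ji}$. We first show that $M$ is
large.

For $I\subseteq\{0,\dots,n\}$ let $\dim I$ be the affine dimension of
$\{v_i:i\in I\}$. There is a set $I$ with $|I|>K$ such that, with
$l=\dim I$ and $\rho=(|I|-1)/l$,
\begin{equation}\label{eq:dense}
|I'|-1\le\rho\dim I'\qquad(\emptyset\ne I'\subseteq I).
\end{equation}
Indeed, if $k\ge K$ we take $I=\{0,\dots,k\}$. Otherwise we maximize
$(|I|-1)/\dim I$ over all $I$ with $|I|\ge2$; the maximum is at least
$n/k>K$.

Fix $l$ coordinates such that the projection onto them is injective on
the affine span of $\{v_i:i\in I\}$. For an affine basis $J\subseteq I$,
let $D_J$ be $l!$ times the volume of the projected simplex. This is a
positive integer, and $D_J\le(2nH^{1+\epsilon/2})^l$. Given $p\in S$,
order $I$ by decreasing $\ord_pd_i$, let $i_p$ be the first element, and
select an affine basis $J_p$ greedily in this order. By
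\eqref{eq:dense}, each nonempty initial segment $I'$ contains at least
$(|I'|-1)/\rho$ elements of $J_p\setminus\{i_p\}$. Since $p^{\ord_pd_i}$
divides $v_i-v_{i_p}$, it follows that
\[
\ord_pD_{J_p}\ge\sum_{i\in J_p\setminus\{i_p\}}\ord_pd_i
\ge\frac1\rho\sum_{i\in I\setminus\{i_p\}}\ord_pd_i .
\]
Using \eqref{eq:K} with $t=|I|-1$ we obtain
\[
\prod_{p\in S}p^{\ord_pD_{J_p}}\ge H^{(1+\epsilon)(|I|-s)/\rho}
\ge H^{(1+3\epsilon/4)l}.
\]
On the other hand, a ratio $D_J/D_{J'}$ is an affine invariant, so it
can be computed in the basis $v_1,\dots,v_k$. After clearing
denominators, all points have integer coordinates bounded by $M^{n^2}$
in this basis. Thus $D_J/D_{J'}$ is a quotient of positive integers not
exceeding $(2nM^{n^2})^l$, and for any fixed $J$ the last product is at
most $D_J(2nM^{n^2})^{ls}$. Hence
$H^{\epsilon/4}\le(2n)^{s+1}M^{sn^2}$, which gives
$\log M\ge n^{-3}\log H$.

Let $a_{ji}$ have height $\log M$. If $j>k+1$, adding $c$ times row $j$
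to row $k+1$ replaces $a_{k+1,i}$ by $a_{k+1,i}+ca_{ji}$. The leading
minors are affine functions of $c$ and the determinant is constant, so
they all stay nonzero for some $c\in\{1,\dots,n\}$. Either this $c$ or
$c=0$ yields $\hgt(a_{k+1,i})\ge\frac12(\log M-\log2n)$. If $i<k$, we
argue in the same way with the operation which adds $c$ times row $k$ to
row $i$; it replaces $a_{k+1,k}$ by $a_{k+1,k}-ca_{k+1,i}$. Let $Y$ be
the product of the two operations. We arrive at
\[
\hgt(a_{k+1,k})\ge\tfrac14\log M-\log2n\ge n^{-4}\log H .
\]
As the leading minors are nonzero, $YG=\mathsf{LU}$ as required. The rows
of $\mathsf L$, cut off after $k$ entries, satisfy the same linear
relations as those of $YG$. Their $k$-th entries show that
$\mathsf L_{k+1,k}=a_{k+1,k}$.
\end{proof}

We use Roth's lemma in the sharp form due to Evertse
\cite[Theorem 3]{Eve}. Let $\|f\|$ be the sum of the absolute values of
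the coefficients of a polynomial $f$.

\begin{Lem}[Evertse]\label{Lem:Roth}
Let $0<\Theta\le1$, and let $r_1,\dots,r_m$ be positive integers with
$r_h/r_{h+1}\ge2m^2/\Theta$. Let $f\in\Z[t_1,\dots,t_m]$ be nonzero, of
degree at most $r_h$ in $t_h$. Suppose that $a_1,\dots,a_m\in\Q$ satisfy
\[
r_h\hgt(a_h)>(3m^2/\Theta)^m(r_1+\dots+r_m+\log\|f\|)\qquad(1\le h\le m).
\]
Then the Taylor expansion of $f$ at $(a_1,\dots,a_m)$ contains a term
$\prod(t_h-a_h)^{i_h}$ with $\sum i_h/r_h<m\Theta$.
\end{Lem}

\begin{Lem}\label{Lem:scales}
The numbers $\log\log H$, with $H$ exceptional, can be covered by
intervals of total length $O(n^{10})$.
\end{Lem}
\begin{proof}
It suffices to show that there are no exceptional $H_1,\dots,H_m$ with
$\log H_1\ge\omega^{2m}$ and $\log H_{h+1}\ge\omega\log H_h$, for then a
greedy covering has length $O(m\log\omega)$. Suppose that they exist. We
mark the objects attached to $H_h$ by an index $h$, but write $k$ for
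$k_h$. Let $T$ be large, and put
\[
r_h=\lfloor T/\log H_h\rfloor,\quad r=\sum_hr_h,\quad
\Delta=\frac{mT}{n^3},\quad\Phi=\sum_h\frac{r_h}n\log\det\Lambda_h .
\]
Then $T/2\le r_h\log H_h\le T$ and $r\le2T\omega^{-2m}$.

Consider polynomials in $m$ blocks of $n$ variables which are
homogeneous of degree $r_h$ in the $h$-th block. There are at most $n^r$
arrays $\mathbf j=(j_{hi})$ of exponents. For a monomial in the
$p$-coordinates put
$\phi_p(\mathbf j)=\sum j_{hi}\ord_p(d_{hi})\log p$. Put also
$\psi(\mathbf j)=\sum j_{hi}\log\lambda_{hi}$, and define $\psi'$ in the
same way with each $\lambda_{h,k+1}$ replaced by $\lambda_{h,k}$. If
$\mathbf j$ is chosen uniformly, then $\E j_{hi}=r_h/n$. By Minkowski's
theorem and \eqref{eq:gap},
\[
\sum_{p\in S}\E\phi_p=\Phi,\qquad\E\psi'\le\E\psi-5\Delta\le\Phi-5\Delta .
\]
Each of these functions is a sum of $m$ independent terms in $[0,sT]$.
By Chebyshev's inequality it differs from its mean by more than
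$\Delta/s$ with probability at most $s^4n^6/m\le1/(4s)$.

We look for a nonzero polynomial $F(z)$ with integer coefficients such
that
\begin{enumerate}
\item[(a)] for each $p\in S$, every monomial of $F$ in the
$p$-coordinates satisfies $\phi_p\ge\E\phi_p-\Delta/s$;
\item[(b)] every monomial of $\widetilde F(X)=F(Y^{-1}X)$ satisfies
$\psi'\le\Phi-4\Delta$.
\end{enumerate}
Here and below the matrices act block by block. These conditions are
linear equations with integer coefficients bounded by $(2n)^r$, and
there are at most half as many equations as unknowns. Siegel's lemma
gives a solution with $\|F\|\le(2n^3)^r\le n^{4r}$, and then
$\|\widetilde F\|\le n^{6r}$.

Write $F(G\xi)=\sum b_{\mathbf j}\xi^{\mathbf j}$. The $b_{\mathbf j}$
are integers with $|b_{\mathbf j}|\le n^{5r}e^{\psi(\mathbf j)}$. The
columns of $G_h$ lie in $\Lambda_h$, so (a) gives
$\ord_p(b_{\mathbf j})\log p\ge\E\phi_p-\Delta/s$ for all $p\in S$. Thus
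$b_{\mathbf j}\ne0$ implies $\log|b_{\mathbf j}|\ge\Phi-\Delta$, and
therefore
\begin{equation}\label{eq:psi}
\psi(\mathbf j)\ge\Phi-2\Delta .
\end{equation}
An upper triangular substitution replaces $\xi_{hi}$ by a combination of
the $\xi_{hi'}$ with $i'\ge i$, so it cannot lower $\psi$. Hence
\eqref{eq:psi} also holds for all monomials of
$F(G\mathsf U^{-1}\xi)=\widetilde F(\mathsf L\xi)$.

We now find a monomial which violates this. Give the $i$-th variable of
a block the weight $i$ if $i\le k$, and the weight $i-1$ if $i>k$. Up to
terms of lower weight, the substitution $X=\mathsf L\xi$ reads
\[
X_{h,k+1}=\xi_{h,k+1}+a_h\xi_{h,k},\qquad X_{hi}=\xi_{hi}\quad(i\ne k+1).
\]
Let $X^{\mathbf j^0}$ be a monomial of $\widetilde F$ of maximal weight.
Let $\mathcal J$ be the set of arrays which agree with $\mathbf j^0$
outside the positions $(h,k)$ and $(h,k+1)$; they all have the same
weight. Take the terms of $\widetilde F$ with exponents in $\mathcal J$,
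put $X_{h,k+1}=t_h$, and put all other variables equal to $1$. This
gives a nonzero polynomial $f$ with $\|f\|\le n^{6r}$. Its Taylor
coefficients at $(a_1,\dots,a_m)$ are exactly the coefficients of the
monomials $\xi^{\mathbf j}$, $\mathbf j\in\mathcal J$, in
$\widetilde F(\mathsf L\xi)$.

We apply Lemma~\ref{Lem:Roth} with $\Theta=n^{-4}$. Its hypotheses hold
since $\omega\ge4m^2/\Theta$ and
$r_h\hgt(a_h)\ge T/(2n^4)>7\omega^mr\log n$. So
$\widetilde F(\mathsf L\xi)$ has a monomial with $\mathbf j\in\mathcal J$
and $\sum_hj_{h,k+1}/r_h<m\Theta$. But then
\[
\psi(\mathbf j)=\psi'(\mathbf j^0)+\sum_hj_{h,k+1}
\log\frac{\lambda_{h,k+1}}{\lambda_{h,k}}
\le\Phi-4\Delta+sTm\Theta\le\Phi-3\Delta,
\]
which contradicts \eqref{eq:psi}.
\end{proof}

For a finite set $S$ of primes and $U>1$ we define a random integer
$u(S,U)$ as follows. Choose $(t_p)_{p\in S}$ uniformly in the simplex
$t_p\ge0$, $\sum t_p=\log U$, and put
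$u=\prod_{p\in S}p^{\lfloor t_p/\log p\rfloor}$. Then
$U/\prod_{p\in S}p\le u\le U$, and
\begin{equation}\label{eq:div}
\Pr(v\mid u)=\Big(1-\frac{\log v}{\log U}\Big)_+^{|S|-1}\qquad(v\in\gen S).
\end{equation}
The next lemma is the only result of this section which is used later.

\begin{Lem}\label{Lem:main}
Let $s=|S|$ exceed a suitable absolute constant, let $u=u(S,U)$, and let
$I$ be an interval of length at most $1/(8U)$. Then $I$ contains at most
one rational number with $q(\gamma)<\sqrt{8U}$, and
\[
\sum_{\gamma\in I,\ q(\gamma)\ge\sqrt{8U}}\Pr(q(\gamma)\mid u)\le e^{-s/20}.
\]
In particular, for $0<\rho<1$ the corresponding sum over
$q(\gamma)\ge U^\rho$ is at most $e^{-s/20}+(1-\rho)^{s-1}$.
\end{Lem}
\begin{proof}
Put $Q=8U$, $T=\log Q$ and $d=s-1$. The denominators of two distinct
fractions in $I$ have least common multiple at least $Q$. This proves
the first claim, and the last claim follows from the others and
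\eqref{eq:div}.

Let $\Gamma_R$ be the set of $\gamma\in I$ with $q(\gamma)\in\gen S$ and
$q(\gamma)\le Qe^{-R}$, and put $\eta(R)=|\Gamma_R|(R/T)^d$. If
$q(\gamma)=Qe^{-R}$, then $\Pr(q(\gamma)\mid u)$ vanishes for $R<2$ and
is at most $(R/T)^d$ otherwise. So we may assume $T\ge4$, and the sum in
question is at most
\begin{equation}\label{eq:int}
\eta(2)+d\int_2^{T/2}\eta(R)\,\frac{dR}R .
\end{equation}
We give two bounds for $\eta(R)$ in the range $2\le R\le T/2$.

Let $\Sigma=\{t\in\R^S:t_p\ge0,\ \sum t_p=1\}$. For $\gamma\in\Gamma_R$
choose $t_\gamma\in(T-R)\Sigma$ with
$t_{\gamma,p}\ge\ord_p(q(\gamma))\log p$. For $\gamma\ne\gamma'$ we have
$\sum_p\max(t_{\gamma,p},t_{\gamma',p})\ge T$, so $t_\gamma$ and
$t_{\gamma'}$ have $\ell^1$-distance at least $2R$. Hence the bodies
$t_\gamma+\frac R2(\Sigma-\Sigma)$ do not overlap. They lie in
$(T-\frac R2)\Sigma-\frac R2\Sigma$. The classical formula for the mixed
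volumes of a $d$-simplex and its negative,
\[
\operatorname{vol}(a\Sigma-b\Sigma)
=\operatorname{vol}(\Sigma)\sum_j\binom dj^2a^{d-j}b^j ,
\]
now gives
\[
|\Gamma_R|\binom{2d}d\Big(\frac R2\Big)^d
\le\Big(\sqrt{T-R/2}+\sqrt{R/2}\Big)^{2d}
\le\Big(1+\frac{\sqrt3}2\Big)^dT^d .
\]
Thus $\eta(R)\le2s\cdot0.94^d$.

Next let $c\in\{4,8,16,\dots\}$. We apply Lemma~\ref{Lem:scales} to
$S\cup\{2\}$ with $\epsilon=1/(2c)$, so that $n\ll(sc)^2$. Let
$\mathcal B_c$ be the set of $R\in[2,T/2]$ for which $R>T/c$ or
$H=e^{cR}$ is exceptional. Its outer measure with respect to $dR/R$ is
$O((sc)^{20})$. Suppose that $R\notin\mathcal B_c$. By \eqref{eq:div},
for each $\gamma\in\Gamma_R$ the number $q(\gamma)$ divides $u(S,QH)$
with probability at least $(cR/2T)^d$. So some $w\in\gen S$, $w\le QH$,
is divisible by $q(\gamma)$ for at least $\eta(R)(c/2)^d$ elements
$\gamma\in\Gamma_R$. Multiplying $w$ by a power of $2$ we achieve
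$QH/2<w\le QH$. The corresponding integers $w\gamma$ lie in an interval
of length $H$, and $w\gamma$ has the divisor
$w/q(\gamma)\ge He^R/2\ge H^{1+\epsilon}$. As $H$ is not exceptional,
\[
\eta(R)\le n(2/c)^d\qquad(R\notin\mathcal B_c).
\]

Every $R$ lies in some $\mathcal B_c$. Splitting the integral according
to the least such $c$, we find that \eqref{eq:int} is
\[
\ll s^{22}\,0.94^d+s\sum_{c=4,8,\dots}(sc)^{22}(2/c)^d\ll s^{23}\,0.94^d .
\]
This is less than $e^{-s/20}$ for large $s$.
\end{proof}

\section{Proof of part (i)}

The large sieve inequality \cite[Theorem 7.7]{IK} states that
\[
\sum_\gamma\Big|\sum_{n\le N}c_ne(n\gamma)\Big|^2\le(N+\xi^{-1})\sum|c_n|^2
\]
if the points $\gamma$ are $\xi$-spaced modulo $1$. Now let weights
$\kappa_\gamma\ge0$ on $\R/\Z$ have sum at most $\beta$ on each interval
of length $1/N$. In each interval $[j/N,(j+1)/N]$ pick a point at which
the exponential sum is largest, and divide these points into three
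$1/N$-spaced sets. We obtain
\begin{equation}\label{eq:wls}
\sum_\gamma\kappa_\gamma\Big|\sum_{n\le N}c_ne(n\gamma)\Big|^2
\le6\beta N\sum|c_n|^2 .
\end{equation}
Put
\[
w(\theta)=\frac1{|A||B|}\sum_{a\in A}\sum_{b\in B}e(-(a+b)\theta).
\]
In the two situations above, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:w}
\sum_\gamma|w(\gamma)|\le\frac1\delta\Big(1+\frac1{\xi N}\Big)
\qquad\text{and}\qquad
\sum_\gamma\kappa_\gamma|w(\gamma)|\le\frac{6\beta}\delta .
\end{equation}

Let $C$ be large, and put $\lambda=\log(2/\delta)$ and
$y=C\lambda^2/\delta$, so that $\log y\ll\lambda\log C$. Define
$E(u)=\sum_{j=1}^{u-1}|w(j/u)|$. The proportion of pairs $(a,b)$ with
$u\mid a+b$ is $u^{-1}\sum_{j=0}^{u-1}w(j/u)\ge(1-E(u))/u$. It therefore
suffices to find a $y$-smooth integer $u\ge2N/y$ with $E(u)<1$: some
$a+b$ is then divisible by $u$, and the cofactor is at most $y$.

Put $t_0=\lceil\log y/\log2\rceil$ and $U=N/y^{t_0+1}$. The assumption
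on $N$ gives $U>1$. Choose $s\ll\lambda$ so large that
Lemma~\ref{Lem:main} applies and $e^{-s/20}\le\delta/100$. There are
$\lceil100/\delta\rceil$ disjoint sets of $s$ primes below $y$. Choose
one of them, $S$, at random, and let $u=u(S,U)$. A given denominator
greater than $1$ divides $u$ with probability at most $\delta/100$. By
Lemma~\ref{Lem:main}, the weights $\Pr(q(\gamma)\mid u)$,
$\gamma\notin\Z$, are admissible in \eqref{eq:w} with $\beta=\delta/50$.
Hence there is a $y$-smooth $u\in[Uy^{-s},U]$ with $E(u)\le1/8$.

We enlarge $u$ by one prime at a time. Put $Z=4N/(yu)$, so that
initially $y^{t_0}\le Z\le4y^{t_0+s}$. The ranges
\begin{equation}\label{eq:range}
(y/4)^t\le Z\le2(y/2)^t
\end{equation}
overlap for consecutive integers $t\ge t_0$, so \eqref{eq:range} holds
with some $t\ll t_0+s$. If \eqref{eq:range} holds with $t\ge1$, choose
$X\in[y/4,y]$ with $(y/4)^{t-1}\le Z/X\le(y/2)^{t-1}$. Then $X\le Z$,
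and so $uX^2\le4N$. The fractions $j/(up)$, where $p\in(X/2,X]$ is prime
and $p\nmid j$, are distinct and $1/(uX^2)$-spaced. By \eqref{eq:w},
\[
\sum_{X/2<p\le X}\big(E(up)-E(u)\big)\le5/\delta .
\]
So one of these primes satisfies $E(up)-E(u)\ll\log y/(\delta y)$. After
replacing $u$ by $up$, \eqref{eq:range} holds with $t-1$ in place of
$t$. When we reach $t=0$ we have $u\ge2N/y$ and
\[
E(u)\le\frac18+O\Big(\frac{(t_0+s)\log y}{\delta y}\Big)
=\frac18+O\Big(\frac{\log^2C}C\Big)<1 .
\]
This proves (i).

\section{Proof of part (ii) and the corollary}

Let $y$ be a large integer and $L=\log y$. Suppose that $\delta\ge1/y$,
that $N$ is large in terms of $y$, and that $A+B$ contains no $y$-smooth
integer. We shall prove that
\begin{equation}\label{eq:goal}
\delta y\le1+O(L^{-1/2}).
\end{equation}
This gives (ii) for small $\delta$; for the remaining $\delta$ it
follows from (i) on enlarging $C$. Both sets have at least $N/y^2$
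elements, so deleting the elements below $N/y^3$ changes their sizes by
factors $1+O(1/y)$. We may therefore assume that there are no such
elements. Put
\[
K=\lceil L^2\rceil,\qquad s=K^3,\qquad Z=\log N,\qquad U=N/(8Z).
\]

\begin{Lem}\label{Lem:sets}
There are disjoint sets $S_1,\dots,S_K$ of primes up to $y$ such that
each $S_i$ contains at least $s$ primes below $L^9$, contains at least
$y/L^4$ primes above $y/2$, and generates $(\Z/d\Z)^*$ for every
$d\le y^6$ which has no prime factor in $S_i$.
\end{Lem}
\begin{proof}
Pollack \cite[Theorem 1.1]{Pol} proved that for each $\epsilon>0$ there
is some $c>0$ such that every nonprincipal character $\chi$ to a
sufficiently large modulus $q$ satisfies $\chi(p)\notin\{0,1\}$ for more
than $q^c$ primes $p\le q^{1/(4\sqrt e)+\epsilon}$. Given a nonprincipal
character modulo $d\le y^6$, apply this to the character which it
induces modulo a multiple of $d$ in $[y^6,2y^6]$. Since $6<4\sqrt e$, we
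obtain more than $y^{c}$ such primes below $y$. Now distribute the
primes up to $y$ independently and uniformly among $K$ sets. The
probability that some set misses all these primes for some character is
at most $Ky^{12}(1-1/K)^{y^c}$, which tends to $0$. The other two
properties hold with probability tending to $1$ by Chebyshev's
inequality.
\end{proof}

Let $S$ be one of these sets, and let $S'$ consist of its $s$ smallest
elements. Let $u=u(S',U)$ and $u'=u(S,Z)$ be independent, and put
$\kappa(v)=\Pr(v\mid uu')$. For every interval $I$ of length $1/N$,
\begin{equation}\label{eq:beta}
\sum_{\gamma\in I,\ q(\gamma)>N^{1/(3K)}}\kappa(q(\gamma))
\le\beta:=e^{-K^2/5}.
\end{equation}
To see this, fix $u'$ and apply Lemma~\ref{Lem:main} with $\rho=1/(4K)$
to the fractions $u'\gamma$. We now choose $S$ by a Riesz product
argument.

\begin{Lem}\label{Lem:choice}
For one of the sets $S=S_i$ we have
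\[
\sum_{\gamma\in\Q/\Z}\kappa(q(\gamma))w(\gamma)\ge1-12L^{-1/2}.
\]
\end{Lem}
\begin{proof}
For a modulus $v$ let $A_r$ and $B_r$ be the proportions of $A$ and $B$
in the class $r\bmod v$, and put $\Delta_A(v)=\sum_r(1/v-A_r)_+$. Since
$xx'\ge1-(1-x)_+-(1-x')_+$ for $x,x'\ge0$, we have
\[
\sum_{j\bmod v}w(j/v)=v\sum_rA_rB_{-r}\ge1-\Delta_A(v)-\Delta_B(v).
\]
The sum in the lemma is the expectation of the left side for $v=uu'$.
Write $\E_i$ for the expectation belonging to $S_i$, and put
$\tau=L^{-1/2}$. By symmetry it suffices to prove that
$\sum_i\E_i\Delta_A(v)\le6\tau K$.

Let $\mathcal R$ be the set of classes with $A_r<1/v$, and put
$f_v=|\mathcal R|/v-1_{\mathcal R}$. This function has period $v$ and
mean zero, and its average over $A$ is $\Delta_A(v)$. Write
\[
\phi_i(n)=\E_if_v(n)=\sum_{\gamma\ne0}c(\gamma)e(n\gamma),
\]
the sum being over $\gamma\in\Q/\Z$ with $\kappa(q(\gamma))>0$. Then
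$|\phi_i|\le1$, and $\sum|c(\gamma)|^2/\kappa(q(\gamma))\le1$ by
Cauchy--Schwarz and Parseval. Split $\phi_i=\phi_i'+\phi_i''$, where
$\phi_i'$ contains the terms with $q(\gamma)\le N^{1/(3K)}$. We take
norms with respect to the uniform probability measure on $\{1,\dots,N\}$.
The dual form of \eqref{eq:wls}, together with \eqref{eq:beta}, gives
$\|\phi_i''\|_2^2\le6\beta$.

Put $\Pi_j=\prod_{i\le j}(1+\tau\phi_i')$. As the $S_i$ are disjoint,
expanding this product yields distinct frequencies, with denominators at
most $N^{1/3}$. By the dual large sieve,
$\|\Pi_j\|_2^2\le2(1+\tau^2)^K\le9y$. The positive function
$\Pi=\prod_{i\le K}(1+\tau\phi_i)$ satisfies
\[
\Pi=\Pi_K+\sum_{j=1}^K\Pi_{j-1}\,\tau\phi_j''\prod_{i>j}(1+\tau\phi_i).
\]
Hence $\|\Pi\|_1\le3\sqrt y\,(1+K2^K\sqrt{6\beta})\le y$, and the
average of $\Pi$ over $A$ is at most $y^4$. Jensen's inequality and
$\log(1+x)\ge x-x^2$ for $|x|\le1/2$ now give
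\[
\tau\sum_i\E_i\Delta_A(v)-K\tau^2\le4L,
\]
and the claim follows.
\end{proof}

Fix this set $S$, and put $\mathcal P=S\cap(y/2,y]$ and
\[
\sigma=|S|-1,\quad c_S^{-1}=\sigma!\prod_{p\in S}\log p,\quad
D=e^{s/100},\quad\ell=\lceil s/\sqrt L\rceil,\quad M=y^\ell .
\]
Note that $D$ exceeds every fixed power of $y$, and $M\ge D$. The next
two lemmas serve for the major and the minor arcs.

\begin{Lem}\label{Lem:major}
Let $d\le D$ have no prime factor in $S$, and let $(a,d)=1$. There is a
number $\mathcal G=\mu(d)/\varphi(d)+O(y^{-3/2})$ such that for every
continuous function $\phi$ with compact support in $(0,\infty)$, as
$x\to\infty$,
\[
\sum_{z\in\gen S}e(az/d)\,\phi(z/x)
=c_S(\log x)^\sigma\Big(\mathcal G\int_0^\infty\phi(t)\frac{dt}t+o(1)\Big).
\]
\end{Lem}
\begin{proof}
Fix all exponents of $z$ modulo $h=\varphi(d)$; this fixes $z\bmod d$.
Take distinct $p_1,p_2\in S$, and write $z=p_1^jz_1$ with
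$p_1\nmid z_1$. Up to $O_{S,\phi}((\log x)^{\sigma-1})$ boundary terms,
only $z_1\le x$ contribute, and the sum of $\phi(z/x)$ over $j$ is a
continuous function of $\log(z_1/x)$ with period $h\log p_1$ and mean
$(h\log p_1)^{-1}\int\phi(t)\,dt/t$. Since $\log p_2/\log p_1$ is
irrational, Weyl's theorem allows us to replace this function by its
mean when we sum over the exponent of $p_2$. Counting the $z_1$ as
lattice points in a simplex, we find that in each class of exponents the
sum of $\phi(z/x)$ is
$h^{-|S|}c_S(\log x)^\sigma(\int\phi(t)\,dt/t+o(1))$. This proves the
formula with $\mathcal G=|\Gamma|^{-1}\sum_{t\in\Gamma}e(at/d)$, where
$\Gamma$ is the subgroup of $(\Z/d\Z)^*$ generated by $S$.

For $d\le y^6$, Lemma~\ref{Lem:sets} gives $\mathcal G=\mu(d)/\varphi(d)$.
Otherwise $y^j<d\le y^{j+1}$ with $6\le j\le s$. Products of $j$
elements of $\mathcal P$ are smaller than $d$, so
$|\Gamma|\ge(y/(jL^4))^j\ge y^{0.9j}$. As $\mathcal G$ is unchanged when
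$a$ is multiplied by an element of $\Gamma$, Parseval's identity gives
$|\mathcal G|\le\sqrt d/|\Gamma|\le y^{-3/2}$. In this case also
$1/\varphi(d)\ll y^{-3/2}$.
\end{proof}

Let $m$ be the product of $2\ell$ independent, uniformly chosen elements
of $\mathcal P$. Write $\|x\|$ for the distance from $x$ to the nearest
integer.

\begin{Lem}\label{Lem:minor}
If $\|d\alpha\|>1/M$ for all integers $1\le d\le D$, then
$|\E\,m^{it}e(m\alpha)|\le D^{-1/3}$ for all real $t$.
\end{Lem}
\begin{proof}
By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le M$
and $|q\alpha-a|\le1/M$, and by assumption $q>D$. Write $m=m_1m_2$ with
$\ell$ primes in each factor. Then $m_i\le M$, and $m_i$ takes each
value with probability at most $\ell!/|\mathcal P|^\ell\le(\ell L^4)^\ell/M$.
Vinogradov's bound for bilinear forms \cite[Lemma 13.8]{IK} gives
\[
\E\,m^{it}e(m\alpha)\ll\frac{(\ell L^4)^\ell}M
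\Big(\frac{M^2}q+M+q\Big)^{1/2}\log M .
\]
Since $(\ell L^4)^\ell\log M=\exp(O(sL^{-1/2}\log L))$, the claim
follows.
\end{proof}

For rational $\gamma$ we write $q(\gamma)=vk$, where $v\in\gen S$ and
$k$ has no prime factor in $S$. Let $c_k(g)$ denote Ramanujan's sum.

\begin{Lem}\label{Lem:identity}
Let $g$ be a $y$-smooth positive integer without prime factors in $S$.
If $N$ is large in terms of $y$ and $g$, then
\[
\sum_{\gamma\in\Q/\Z,\ q(\gamma)\le N^{1/3}}
\kappa(v)\frac{c_k(g)}{\varphi(k)}\,w(\gamma)\ll y^{-1/2}.
\]
\end{Lem}
\begin{proof}
Choose a smooth function $0\le W\le1$ which is supported in
$[y^{-3}/2,3]$ and equals $1$ on $[y^{-3},2]$, such that the first two
derivatives of $W(e^t)$ are $O(1)$. Then
$\widehat W(\xi)=\int W(x)e(\xi x)\,dx\ll\min(1,y^3\xi^{-2})$. The
function $\psi(x)=xW(x)$ can be written as
$\int\widetilde\psi(t)x^{it}\,dt$ with $\int|\widetilde\psi|\ll1$. With
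$u$ and $m$ independent, define
\begin{align*}
J(\theta)&=\frac1{c_S(\log Z)^\sigma}\,\E\sum_{z\in\gen S}
\psi\Big(\frac{guzm}N\Big)e(guzm\theta),\\
J^*(\theta)&=\sum_{\gamma\in\Q,\ q(\gamma)\le N^{1/3}}
\kappa(v)\frac{c_k(g)}{\varphi(k)}\,\widehat W(N(\theta-\gamma)).
\end{align*}
All the numbers $guzm$ are $y$-smooth, so $\int_0^1Jw=0$. Since
$W((a+b)/N)=1$ for all $a\in A$, $b\in B$, Fourier inversion shows that
$N\int_0^1J^*w$ is the sum in the lemma. Moreover,
$N\int_0^1|w|\le1/\delta\le y$ by Parseval's identity. So it suffices to
prove that, uniformly in $\theta$,
\begin{equation}\label{eq:JJ}
J(\theta)=J^*(\theta)+O(y^{-3/2}).
\end{equation}

We have $16U/M\le UL^{-9s}\le u\le U$ and $M\le m\le M^2$. Hence only
$z\in[Z/(gM^3),2Z/g]$ contribute to $J$. We regard $J$ as a weighted sum
over pairs $(u,z)$ of averages over $m$. Each average is $O(1)$, and by
Lemma~\ref{Lem:major} the total weight is $O(\log M)=O(L^7)$.

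If Lemma~\ref{Lem:minor} applies to $\alpha=guz\theta$, the average over
$m$ is $O(D^{-1/3})$. Otherwise there are integers $j$ and $d_0\le D$
with
\[
|d_0gz\theta-j/u|\le1/(Mu)\le1/(16U).
\]
For given $z$ and $d_0$, the probability that this happens with
$q(j/u)\ge U^{1/4}$ is at most $2D^{-5}$ by Lemma~\ref{Lem:main}. Thus,
apart from pairs whose contributions sum to $O(y^{-2})$ in absolute
value, the fraction $\gamma=j/(d_0guz)$ satisfies
\begin{equation}\label{eq:arc}
q(\gamma)\le N^{1/3},\qquad|\theta-\gamma|\le M^3/N,\qquad
q(guz\gamma)\le D .
\end{equation}
Fractions with $q(\gamma)\le N^{1/3}$ are $N^{-2/3}$-spaced. So at most
one $\gamma$ satisfies the first two conditions, and all other $\gamma$
contribute $O(y^{-2})$ to $J^*$. If there is no such $\gamma$, we have
proved \eqref{eq:JJ}.

Suppose that there is one. Put $\xi=N(\theta-\gamma)$, $d=k/(k,g)$ and
$v_u=v/(v,u)$. Then $c_k(g)/\varphi(k)=\mu(d)/\varphi(d)$. We may
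restrict $J$ to the pairs which satisfy the last condition of
\eqref{eq:arc}, that is, $dv_u/(v_u,z)\le D$. If $d>D$, no pair is left
and $1/\varphi(d)\ll y^{-2}$, so \eqref{eq:JJ} holds again.

Let $d\le D$. For $0<x\le Z^2$, Lemma~\ref{Lem:major} holds with
$(\log x)_+^\sigma$ in the main term and an error $o((\log Z)^\sigma)$
as $N\to\infty$, uniformly in $x$. If a remaining pair has
$v_u\nmid z$, then $z$ is divisible by $v_u/t$ for some divisor $t\le D$
of $v_u$. Take a continuous majorant for the range of $z/Z$, and
subtract the count of multiples of $v_u$ from that of multiples of
$v_u/t$. This shows that these pairs have weight $o(1)$. So we may sum
over $z=v_uz'$ with $z'\in\gen S$ arbitrary. The number $guv_um\gamma$
has denominator $d$. We apply Lemma~\ref{Lem:major} with
$\phi(t)=\psi(t)e(\xi t)$ and $x=N/(guv_um)$, for which
$\log x=\log(Z/v_u)+O_{y,g}(1)$. The error is uniform in $\xi$, because
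the functions $\phi$ with $|\xi|\le M^3$ form a compact family. We
obtain
\[
J(\theta)=\frac{\mu(d)}{\varphi(d)}\,\widehat W(\xi)\,
\E\Big(1-\frac{\log v_u}{\log Z}\Big)_+^\sigma+O(y^{-3/2}).
\]
By \eqref{eq:div} the expectation is $\Pr(v_u\mid u')=\kappa(v)$. This
proves \eqref{eq:JJ}.
\end{proof}

We can now prove \eqref{eq:goal}. Choose $g$ at random among the
$y$-smooth integers without prime factors in $S$, with probability
proportional to $1/g$. Then $\Pr(t\mid g)=1/t$ if $t$ is such an
integer, and $\Pr(t\mid g)=0$ otherwise. For $k$ without prime factors
in $S$, the identity $c_k(g)=\sum_{t\mid(k,g)}t\mu(k/t)$ gives
\[
\E\,c_k(g)=\begin{cases}\mu(k)&\text{if $k$ has no prime factor up to $y$,}\\
0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:w} we have
\[
\sum_{q(\gamma)\le N^{1/3}}|w(\gamma)|\le(1+N^{-1/3})/\delta\le2y .
\]
With probability at least $1-y^{-2}$ the integer $g$ is bounded in terms
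of $y$, so we may average Lemma~\ref{Lem:identity} over $g$. The terms
with $k=1$ contribute at least $1-12L^{-1/2}-6\beta y$, by
Lemma~\ref{Lem:choice}, \eqref{eq:w} and \eqref{eq:beta}. In every other
term which survives the averaging, $k$ has a prime factor larger than
$y$, so that $\varphi(k)\ge y$. Hence
\[
1-12L^{-1/2}\le\frac{1+N^{-1/3}}{\delta y}+O(y^{-1/2}).
\]
This gives \eqref{eq:goal}, and (ii) is proved.

It remains to deduce the corollary. If $A+A$ contains only finitely many
$y$-smooth integers, then after removing finitely many elements from $A$
it contains none. Applying \eqref{eq:goal} to $A\cap[1,N]$ for all large
$N$, we obtain $\alpha(y)\le(1+o(1))/y$. Conversely, let $q$ be the
least prime larger than $y$. The set $q\N$ shows that $\alpha(y)\ge1/q$,
and $q\sim y$ by the prime number theorem.

\end{document}
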